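\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathcal{M}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ga}{\Gamma}
\newcommand{\half}{\tfrac12}

\title{\sc the canonical shrinking soliton\\ via the bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parskip=8pt

\begin{abstract}
Cabezas-Rivas and Topping showed that the space-time of a Ricci flow carries
metrics which solve the shrinking soliton equation up to an error of order
$1/N$. We give a short proof in which only the part of that equation tangent to
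the time-slices is calculated. This part is the Ricci flow equation itself, and
the contracted Bianchi identity forces the rest. The argument also covers the
steady and expanding constructions, and gives a converse.
\end{abstract}

\section{Introduction}

Hamilton's Ricci flow \cite{Ham82} is a parabolic equation for a family of
metrics on a manifold $\m$, but several of its main features are best understood
through the geometry of a single space of higher dimension. Chow and Chu
\cite{CC}, and later Chow and Knopf \cite{CK}, related the Harnack expression of
\cite{Ham93} to the curvature of a connection on space-time. In 2002, Perelman
\cite[\S6]{P} put an almost Ricci-flat metric on the product of space-time with
a sphere of large dimension $N$, and used it to motivate his reduced volume.

Guided by results on optimal transportation \cite{MT,T}, Cabezas-Rivas and
Topping found a construction which needs no sphere, and which produces an
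approximate Ricci soliton. They called it the \emph{Canonical Shrinking
Soliton}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{CT1}}]\label{main}
Let $g(\tau)$, $\tau\in(a,b)\subset(0,\infty)$, be a smooth solution of
$\partial_\tau g=2\,\Ric(g)$ on an $n$-dimensional manifold $\m$, with scalar
curvature $R$. On $\hat\m=\m\times(a,b)$, set
\[
\hat g=\frac{g}{\tau}
+\Big(\frac{N}{2\tau^3}+\frac{R}{\tau}-\frac{n}{2\tau^2}\Big)d\tau^2,
\qquad f=\frac{N}{2\tau},
\]
where $N$ ranges over the positive integers for which $\hat g$ is positive
definite, and let
\[
E=\Ric(\hat g)+\Hess_{\hat g}f-\half\hat g .
\]
Then, measured in any fixed metric on $\hat\m$, the tensor $NE$ and each of its
derivatives are bounded on compact sets by constants independent of $N$.
\end{thm}

The proof in \cite[\S2]{CT1} is a direct calculation. It starts from the six
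types of Christoffel symbol of $\hat g$. From these one works out the spatial,
mixed and time components of both $\Ric(\hat g)$ and $\Hess_{\hat g}f$, using
the Bianchi identity of $g(\tau)$ and the evolution equation of $R$, and finds
that they cancel. The expanding analogue is also proved by direct calculation
in \cite{CT2}, and we know of no proof by another route.

Here the mixed and time components are never calculated, and no evolution
equation is needed beyond the flow itself. After a change of time coordinate,
$N$ enters the metric only as an additive constant. One can then read off that,
up to $O(1/N)$, the spatial part of $E$ vanishes and Hamilton's soliton identity
\cite[\S20]{Ham95} holds. The Bianchi identity of $\hat g$ now says that
$E(\hat\nabla f,\cdot)$ agrees with the divergence of $E$, to the same accuracy.
The first has one more time index than the components which contribute to the
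second, so the vanishing of $E$ spreads from the spatial components to all the
others.

Using the Bianchi identity to obtain normal components of a curvature equation
from tangential ones is an old idea. It occurs in Back's observation on Einstein
metrics of cohomogeneity one (see \cite{EW}) and in the construction of the
ambient metric \cite[Chapter 3]{FG}. The closest precedent that we know is the
extension of Back's observation to Ricci solitons by Dancer and Wang
\cite[\S2]{DW}. There one obtains differential equations in the normal
direction, which are integrated from a special orbit. In our setting the normal
derivative carries a factor of order $1/N$, and there is nothing to integrate.
Our time coordinate is, up to a constant factor, the one used in
\cite[\S2.2]{CT2} to describe the conical end of the expanding soliton. The
convergence of the connection as $N\to\infty$ is also noted in
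\cite[\S3.1]{CT2}.

\begin{rmk}
The statement in \cite{CT1} assumes bounded curvature and estimates only $NE$
itself. Our argument is local, so it makes no use of a curvature bound. The
estimates on derivatives correspond to those stated in the expanding case in
\cite[Theorem 2.1]{CT2}.
\end{rmk}

Section \ref{calc} contains the whole proof. In Section \ref{others} we apply
the same argument to steady and expanding solitons, and obtain a converse.

\section{The calculation}\label{calc}

We first rewrite $\hat g$ in a better time coordinate. Theorem \ref{main} will
then follow from two short propositions, one about $\hat g$ and one valid for
every metric. Put
\[
r=\sqrt{2/\tau},\qquad h=g/\tau,\qquad w=2\tau^2R-n\tau .
\]
None of these depends on $N$. Since $dr^2=d\tau^2/(2\tau^3)$, we have
\begin{equation}\label{form}
\hat g=h+(N+w)\,dr^2,\qquad f=\frac{Nr^2}{4}.
\end{equation}
We write $\Ric(h)=\Ric(g)$ and $R(h)=\tau R$ for the Ricci and scalar curvatures
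of a time-slice. Since $r\partial_r=-2\tau\partial_\tau$, the flow equation and
the definition of $w$ become
\begin{equation}\label{data}
\Ric(h)+\frac r4\,\partial_rh=\half h,
\qquad\qquad
\frac{r^2}{4}\,w=R(h)-\frac n2 .
\end{equation}

Take local coordinates $x^1,\dots,x^n$ on $\m$, together with $x^0=r$. The
indices $i,j,k,l$ run from $1$ to $n$, and $a,b,c,d$ run from $0$ to $n$. Hats
indicate quantities belonging to $\hat g$. Call a function depending on $N$
\emph{controlled} if it and each of its partial derivatives are bounded on
compact sets independently of $N$, and write $A\simeq B$ if $N(A-B)$ is
controlled. Such a relation may be differentiated, or multiplied by a controlled
function. On a compact set, $N+w\ge N/2$ for all but finitely many $N$, so
\begin{equation}\label{basic}
\hat g^{00}=\frac1{N+w}\simeq0,\qquad\qquad
\frac N{N+w}=1-\frac w{N+w}\simeq1 .
\end{equation}
Our aim is to show that $E_{ab}\simeq0$.

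\begin{prop}\label{slice}
All the functions $\hat\Ga^c_{ab}$ and $E_{ab}$ are controlled, and
\[
\hat\Ga^0_{ab}\simeq0,\qquad\qquad E_{ij}\simeq0,\qquad\qquad
\hat R+|\hat\nabla f|^2-f\simeq\frac n2 .
\]
\end{prop}

\begin{proof}
By \eqref{form}, the symbols
$[ab,d]=\half(\partial_a\hat g_{bd}+\partial_b\hat g_{ad}-\partial_d\hat g_{ab})$
do not depend on $N$. Hence $\hat\Ga^k_{ab}=h^{kl}[ab,l]$ does not depend on
$N$, and the $\hat\Ga^k_{ij}$ are the Christoffel symbols of $h$. Also
$N\hat\Ga^0_{ab}\simeq[ab,0]$ by \eqref{basic}, so $\hat\Ga^0_{ab}\simeq0$.
It follows that
\[
\hat R_{ab}=\partial_c\hat\Ga^c_{ab}-\partial_b\hat\Ga^c_{ac}
+\hat\Ga^c_{ab}\hat\Ga^d_{cd}-\hat\Ga^d_{ac}\hat\Ga^c_{bd}
\]
is controlled. Every summation index here occurs as the upper index of a
Christoffel symbol, so the terms in which one of them is $0$ are $\simeq0$. For
$ab=ij$, the terms that remain are the formula for $\Ric(h)$. Thus
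$\hat R_{ij}\simeq\Ric(h)_{ij}$, and $\hat R\simeq R(h)$ by \eqref{basic}.

Next,
$\Hess_{\hat g}f=\frac N2\,dr^2-\frac r2N\hat\Ga^0_{ab}\,dx^adx^b$.
Its first term cancels the only term of $\half\hat g$ that involves $N$, leaving
\begin{equation}\label{E}
E_{ab}\simeq\hat R_{ab}-\frac r2\,[ab,0]-\half(h+w\,dr^2)_{ab}.
\end{equation}
So $E_{ab}$ is controlled. As $[ij,0]=-\half\partial_rh_{ij}$, the first
equation of \eqref{data} gives $E_{ij}\simeq0$.

Finally, $|\hat\nabla f|^2=Nf/(N+w)$, and the second equation of \eqref{data}
gives
\[
f-|\hat\nabla f|^2=\frac{r^2w}{4}\cdot\frac N{N+w}
\simeq R(h)-\frac n2\simeq\hat R-\frac n2 . \qedhere
\]
\end{proof}

The next proposition is the usual derivation of Hamilton's identity, with the
error term retained.

\begin{prop}\label{bianchi}
Let $f$ be a smooth function on any Riemannian manifold, with metric $G$ and
scalar curvature $R_G$. Let $\lambda\in\mathbb R$ and
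$E=\Ric+\Hess f-\lambda G$. Then
\begin{equation}\label{B}
E(\nabla f,\cdot)=\dv E-d\tr E+\half\,d\big(R_G+|\nabla f|^2-2\lambda f\big).
\end{equation}
\end{prop}

\begin{proof}
The contracted Bianchi identity $\dv\Ric=\half dR_G$ and the commutation rule
$\dv\Hess f=d\Delta f+\Ric(\nabla f,\cdot)$ give
\[
\dv E-d\tr E=\Ric(\nabla f,\cdot)-\half dR_G .
\]
Now substitute
$\Ric(\nabla f,\cdot)=E(\nabla f,\cdot)-\half d|\nabla f|^2+\lambda\,df$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply \eqref{B} to $\hat g$ with $\lambda=\half$. By Proposition \ref{slice} and
\eqref{basic}, the last term is $\simeq0$, and so is
$\tr E=h^{ij}E_{ij}+\hat g^{00}E_{00}$. On the left,
$\hat\nabla f=\frac r2\frac N{N+w}\partial_r\simeq\frac r2\partial_r$. In the
divergence we may discard every term containing $\hat g^{00}$ or
$\hat\Ga^0_{ab}$, since the other factors are controlled. What is left is
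\begin{equation}\label{key}
\frac r2\,E_{0c}\simeq
h^{ij}\big(\partial_iE_{jc}-\hat\Ga^k_{ij}E_{kc}-\hat\Ga^k_{ic}E_{jk}\big).
\end{equation}
Take $c=l$. The right-hand side involves only spatial components of $E$, which
are $\simeq0$. As $r>0$, we get $E_{0l}\simeq0$. Now take $c=0$. The right-hand
side involves only spatial and mixed components, so $E_{00}\simeq0$ as well.
\end{proof}

\begin{rmk}
The curvatures that we avoided calculating can now be read off. With $E\simeq0$,
equation \eqref{E} gives $\hat R_{i0}\simeq\frac r4\partial_iw$ and
$\hat R_{00}\simeq\frac r4\partial_rw+\frac w2$. In terms of $\tau$, these say
that
\[
\Ric(\hat g)(\partial_i,\partial_\tau)\simeq-\half\partial_iR,\qquad
\Ric(\hat g)(\partial_\tau,\partial_\tau)\simeq
-\half\partial_\tau R-\frac R{2\tau},
\]
in agreement with \cite[Proposition 2.2]{CT1}.
\end{rmk}

\section{Steady and expanding solitons, and a converse}\label{others}

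The proof used nothing about $h$ and $w$ except \eqref{data}, and it adapts to
any value of the soliton constant. In this section the metric is only required
to be positive definite on each compact set for large $N$, and $\simeq$ refers
to those $N$.

\begin{thm}\label{general}
Let $h(r)$ be a smooth family of metrics on $\m$, for $r$ in an interval $J$,
and let $w$ be a smooth function on $\m\times J$. Let $\lambda\in\mathbb R$, and
suppose that $\varphi:J\to\mathbb R$ has $\varphi''=\lambda$ and $\varphi'$
nowhere zero. Then $\hat g=h+(N+w)\,dr^2$ and $f=N\varphi(r)$ satisfy
\[
E:=\Ric(\hat g)+\Hess_{\hat g}f-\lambda\hat g\simeq0
\]
if and only if both of the following hold:
\begin{enumerate}
\item[(A)] $\Ric(h)+\half\varphi'\,\partial_rh=\lambda h$;
\item[(B)] $R(h)-(\varphi')^2w$ is locally constant on $\m\times J$.
\end{enumerate}
\end{thm}

\begin{proof}
The first paragraph of the proof of Proposition \ref{slice} applies unchanged.
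In place of \eqref{E} we have
$E_{ab}\simeq\hat R_{ab}-\varphi'[ab,0]-\lambda(h+w\,dr^2)_{ab}$. So $E$ is
controlled, and $E_{ij}\simeq0$ is equivalent to (A). Since
$|\hat\nabla f|^2=N^2(\varphi')^2/(N+w)$, we also have
\[
S:=\hat R+|\hat\nabla f|^2-2\lambda f\simeq
R(h)-(\varphi')^2w+N\big((\varphi')^2-2\lambda\varphi\big).
\]
The last term is constant on $\m\times J$ because $\varphi''=\lambda$, so
$dS\simeq0$ is equivalent to (B).

If (A) and (B) hold, then \eqref{B} gives \eqref{key} with $\varphi'$ in place
of $\frac r2$, and $E\simeq0$ follows as before. Conversely, if $E\simeq0$, then
(A) holds, and \eqref{B} gives $dS\simeq0$, which is (B).
\end{proof}

For the steady soliton of \cite[Theorem 5.1]{CT1}, start with a solution of
$\partial_\tau g=2\,\Ric(g)$ and take
\[
r=\tau,\qquad h=g,\qquad w=R,\qquad \varphi=-r,\qquad\lambda=0 .
\]
For the expanding soliton of \cite[Theorem 2.1]{CT2}, start with a solution of
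$\partial_tg=-2\,\Ric(g)$ for $t>0$ and take
\[
r=\sqrt{2/t},\qquad h=g/t,\qquad w=2t^2R+nt,\qquad
\varphi=-r^2/4,\qquad\lambda=-\half .
\]
In each case (A) is the flow equation. The constant in (B) is $0$ in the first
case and $-\frac n2$ in the second.

In the shrinking case, the converse shows that there is little freedom in the
construction. Among metrics of the form \eqref{form}, the approximate soliton
equation forces $g=\tau h$ to be a reverse Ricci flow. For connected $\m$, it
also determines $w$ up to the addition of a constant multiple of $\tau$.

\end{document}
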